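# Mackey 2-motives: recognition, classification and derived equivalences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balmer and Dell'Ambrogio proved that every Mackey 2-functor factors through Mackey 2-motives, and that the crossed Burnside algebra decomposes the motive of a finite group. We strengthen both halves of this theorem. We obtain the factorization, also in its $(\infty,2)$-categorical form, under weaker hypotheses. We then classify the indecomposable motives over every complete local Noetherian ring, up to equivalence and up to derived equivalence. As a consequence, splendid Rickard equivalences of blocks act on all Mackey 2-functors, including Mackey functors and genuine equivariant spectra.

## 1. Introduction

### 1.1 Previous results

The main theorem of [BD] has two halves.

- **Universality** [BD, 3.4.3 and 6.1.13]. A *Mackey 2-functor* is a contravariant additive 2-functor $\mathcal M$ from finite groupoids to additive categories, such that restriction along each faithful functor has naturally isomorphic left and right adjoints, both satisfying base change. Every such $\mathcal M$ factors through the bicategory of Mackey 2-motives.
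- **Decomposition** [BD, 7.4.5 and 7.5.4]. In the bicategory $\mathsf{Mot}_k$ of $k$-linear motives, $\operatorname{End}(\mathrm{Id}_G)$ is the crossed Burnside algebra $B^c_k(G)$. Each idempotent $e$ gives a motive $(G,e)$. It also gives a direct factor $e\mathcal M(G)$ whenever $\mathcal M$ is $k$-linear with idempotent-complete values.

The strongest known form of the first half is due to Cnossen, Lenz and Linskens [CLL, Theorem A]. Let $\mathcal C$ be an $\infty$-category and $E$ a wide subcategory of truncated maps that is left cancellable and closed under base change. Let $\mathbb D$ be an $(\infty,2)$-category. They prove that $F:\mathcal C^{op}\to\mathbb D$ extends, uniquely, to the $(\infty,2)$-category $\mathrm{Span}_2(\mathcal C,E)$ of iterated spans exactly when two conditions hold. The maps $f^*$, for $f\in E$, must have left and right adjoints satisfying base change, and the canonical norm maps of Hopkins and Lurie [HL] must be invertible.

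For the second half, the idempotents were studied in [OY, Bo, OTY]. Deciding when two indecomposable motives are equivalent has remained open; see [De, Remark 9.10].

Rickard's splendid equivalences [Ri] are known to act on *cohomological* Mackey functors [Ro2, Li], and cohomological Mackey 2-functors factor through permutation bimodules [BD2]. Without the cohomological hypothesis only special cases were known:

- Bouc asked whether Broué's abelian defect group conjecture holds for $p$-local Mackey algebras. Rognerud proved this for blocks of defect one and for principal blocks of $p$-nilpotent groups [Ro1].
- Treumann asked for block equivalences over $p$-adic $K$-theory [Tr]. Feng, Treumann and Yuan proved Broué's conjecture with ring spectrum coefficients for cyclic defect groups [FTY].

### 1.2 New results

For $f:X\to Y$ in $E$, let $s,t:X\times_YX\to X$ be the projections. If left adjoints exist and satisfy base change, we obtain an isomorphism
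$$\kappa:\ t^*t_!s^*\cong t^*f^*f_!\cong s^*f^*f_!.$$

**Theorem A (recognition).**

1. *Suppose that $F:\mathcal C^{op}\to\mathbb D$ has left adjoints $f_!$, for $f\in E$, satisfying base change. Then $F$ extends to $\mathrm{Span}_2(\mathcal C,E)$ if and only if each $f\in E$ admits some adjunction $f^*\dashv f_!$ whose counit $\epsilon$ satisfies*
$$s^*\epsilon\circ\kappa=\epsilon's^*\tag{$*$}$$
*up to homotopy, for some 2-cell $\epsilon':t^*t_!\to\mathrm{Id}$.*
2. *Let $\mathcal M$ be a contravariant additive 2-functor from finite groupoids to additive categories. Suppose that for faithful $f$ the adjoints $f_!$ and $f_*$ exist, that the $f_!$ satisfy base change, and that each object $f_!M$ is a retract of some $f_*M'$. Then $\mathcal M$ is a Mackey 2-functor.*

In (1) the adjunctions for different $f$ are unrelated, $\epsilon'$ need not be a counit, and nothing is assumed about right base change or norm maps. The hypotheses of [CLL] and those of [BD, 6.1.13] each imply $(*)$. The criterion is new; the extension itself is supplied by [CLL].

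From now on, $k$ is a complete local Noetherian commutative ring, with maximal ideal $\mathfrak m$ and residue characteristic $p\ge0$. Fields are allowed. A finite group $J$ is *$p$-perfect* if $O^p(J)=J$. For $p=0$, only the trivial group counts as a $p$-group, so every finite group is $p$-perfect. A *$p$-permutation module* is a summand of a finitely generated permutation module.

A **triple** $(G,J,b)$ consists of a finite group $G$, a $p$-perfect subgroup $J$, and a block idempotent $b$ of $kC_G(J)$. We write
$$C=C_G(J),\qquad T=\operatorname{Stab}_{N_G(J)}(b),\qquad A=T/C\le\operatorname{Aut}(J).$$

A **splendid Rickard equivalence** from $(G,J,b)$ to $(G',J',b')$ is a pair $(\phi,M)$ with the following properties.

- The isomorphism $\phi:J\to J'$ carries $A$ onto $A'$. We use it to identify $A$ with $A'$.
- $M$ is a bounded complex of $p$-permutation modules for $(T'\times_AT)/\{(\phi(j),j):j\in J\}$.
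- As $(kC',kC)$-bimodules, the terms of $M$ are projective on each side, and $b'Mb=M$.
- There are homotopy equivalences $M\otimes_{kC}M^*\simeq kC'b'$ over $T'\times_AT'$ and $M^*\otimes_{kC'}M\simeq kCb$ over $T\times_AT$.

Here $M^*$ is the $k$-dual. A pair $(t_1',t_2')$ acts on $kC'b'$ by $c\mapsto t_1'c(t_2')^{-1}$. It acts on $M\otimes_{kC}M^*$ by $(t_1',t)\otimes(t_2',t)$, for any $t\in T$ with the same image in $A$.

If $M$ is concentrated in degree zero, we call $(\phi,M)$ a **splendid Morita equivalence**. For $J=1$ these are the usual notions for blocks. In general they are variants of Marcus's graded equivalences [Ma].

For a locally additive bicategory $\mathcal A$, let $K^b\mathcal A$ have the same objects, Hom categories $K^b(\mathcal A(x,y))$, and composition by total complexes. A *derived equivalence* of motives is an equivalence in $K^b\mathsf{Mot}_k$.

**Theorem B (classification).**

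1. *The primitive idempotents $e_{J,b}$ of $B^c_k(G)$ are indexed by the $G$-conjugacy classes of pairs $(J,b)$. Write $[G,J,b]=(G,e_{J,b})$.*
2. *Two motives $[G,J,b]$ and $[G',J',b']$ are equivalent if and only if the triples are splendidly Morita equivalent.*
3. *They are derived equivalent if and only if the triples are splendidly Rickard equivalent.*

*In (2) and (3), each splendid equivalence lifts to the motives, uniquely up to isomorphism.*

Part (1) goes back to [OY, Bo] in characteristic zero and to [Bo] for $J=1$. Parts (2) and (3) are the main new result.

**Corollary C.** *Let $k$ be an algebraically closed field of characteristic zero. Equivalence classes of indecomposable motives correspond bijectively to isomorphism classes of crossed modules $\partial:J\to\tilde A$, where $J$ is finite and the kernel of the action $\tilde A\to\operatorname{Aut}(J)$ is central and identified with $k^\times$.*

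Let $R$ be a connective $E_\infty$-ring with $\pi_0R=k$, such as the $p$-complete sphere. A *stable $R$-linear Mackey 2-functor* is a contravariant functor from finite groupoids to the $(\infty,2)$-category $\mathrm{Pr}^L_R$ of presentable $R$-linear stable $\infty$-categories. We require that it send finite coproducts to products and satisfy the conditions of Theorem A(1) for faithful functors. Examples are $G\mapsto\mathrm{Sp}^G\otimes\mathrm{Mod}_R$, with $\mathrm{Sp}^G$ the genuine $G$-spectra [CLL2], and $G\mapsto\operatorname{Fun}(BG,\mathcal D)$ for $\mathcal D\in\mathrm{Pr}^L_R$.

**Theorem D (realization).** *Suppose that $(G,J,b)$ and $(G',J',b')$ are splendidly Rickard equivalent. Put $e=e_{J,b}$ and $e'=e_{J',b'}$.*

1. *For every $k$-linear Mackey 2-functor $\mathcal M$ with idempotent-complete values,*
$$K^b(e\mathcal M(G))\simeq K^b(e'\mathcal M(G')).$$
*If the values are abelian, the bounded derived categories are also equivalent. A splendid Morita equivalence gives $e\mathcal M(G)\simeq e'\mathcal M(G')$.*
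2. *For every stable $R$-linear Mackey 2-functor, $e\mathcal M(G)\simeq e'\mathcal M(G')$.*

Thus Bouc's question has a positive answer whenever Rickard's splendid form of Broué's conjecture holds. The same is true of its analogues for Borel and for genuine $G$-spectra. We do not prove Broué's conjecture. The conclusions are unconditional, for example, for cyclic defect groups with sufficiently large residue field [Rq], and for blocks of symmetric groups with abelian defect groups [CR].

## 2. Proof of Theorem A

We recall the inductive construction of [HL, §§4.1–4.2]. Equivalences are *ambidextrous*. Suppose that the diagonal $\Delta$ of $f$ is ambidextrous, with unit $\mu:\mathrm{Id}\to\Delta_!\Delta^*$. Let $\beta:s_!t^*\to f^*f_!$ be the base-change isomorphism, and put
$$\nu_f:\ f^*f_!\xrightarrow{\beta^{-1}}s_!t^*\xrightarrow{s_!\mu t^*}s_!\Delta_!\Delta^*t^*\cong\mathrm{Id}.$$
Call $f$ *ambidextrous* if $\nu_{f'}$ is the counit of an adjunction $f'^*\dashv f'_!$ for every base change $f'$ of $f$. The maps $\nu$ commute with base change. In particular,
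$$s^*\nu_f\circ\kappa=\nu_ts^*.\tag{2.1}$$

If all $f\in E$ are ambidextrous, this compatibility says that the right base-change maps are inverse to the left ones. By [CLL], $F$ therefore extends if and only if all $f\in E$ are ambidextrous. The statements about $\nu$ concern only the homotopy 2-category of $\mathbb D$. They reduce to the case of categories by applying $\mathbb D(d,-)$.

**Proof of (1).** Necessity is (2.1). For sufficiency we argue in the spirit of Lack's work on non-canonical isomorphisms [La].

By induction on the truncation level, $\Delta$ is ambidextrous. It is enough to show that $\nu_f$ is a counit, since the same argument applies to every base change of $f$.

By compatibility of mates with pasting, the mate of $\kappa$ under $s_!\dashv s^*$ is
$$\kappa^\sharp:\ s_!t^*t_!\xrightarrow{\beta t_!}f^*f_!t_!\cong f^*f_!s_!.$$
The last isomorphism comes from $ft\simeq fs$, which restricts to the identity along $\Delta$. Hence $\kappa^\sharp\Delta_!=\beta$.

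The mate of $(*)$ is $\epsilon s_!\circ\kappa^\sharp=s_!\epsilon'$. Precomposing with $\Delta_!$ gives
$$\epsilon\circ\beta=s_!(\epsilon'\Delta_!).$$
Since $\Delta^*\dashv\Delta_!$, the 2-cell $\epsilon'\Delta_!:t^*\to\Delta_!$ equals $\Delta_!c\circ\mu t^*$ for some $c:\mathrm{Id}=\Delta^*t^*\to\mathrm{Id}$. Therefore
$$\epsilon=c\circ\nu_f=\nu_f\circ f^*f_!c,$$
the second equality by naturality.

For 1-cells $M:d\to F(X)$ and $N:d\to F(Y)$, let
$$\tau_\epsilon,\tau_\nu:\operatorname{Hom}(N,f_!M)\to\operatorname{Hom}(f^*N,M)$$
be the maps induced by $\epsilon$ and $\nu_f$. We have $\tau_\epsilon=c_*\tau_\nu=\tau_\nu(f_!c)_*$. As $\tau_\epsilon$ is bijective, $\tau_\nu$ is both injective and surjective. So $\nu_f$ is a counit. ∎

**Proof of (2).** The diagonal of a faithful functor is an inclusion of components, up to equivalence, so it is ambidextrous by additivity. Thus every $\nu_f$ is defined. Adapting the induction of [BD, §3.4], we show that $\nu_f$ is a counit by induction on the largest cardinality of a homotopy fibre of $f$. The case of an empty source is trivial.

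The functor $t$ is the sum of $\mathrm{Id}_X$ and a faithful functor $t'$ with smaller fibres. The map $\nu_t$ has diagonal entries $\nu_{\mathrm{Id}}$ and $\nu_{t'}$ and zero cross terms. It is therefore a counit.

Let $\Theta_f:f_!\to f_*$ be adjunct to $\nu_f$. By (2.1), the isomorphism $\Theta_ts^*$ is the composite
$$t_!s^*\to f^*f_!\xrightarrow{f^*\Theta_f}f^*f_*\to t_*s^*.$$
The first arrow is invertible by hypothesis. The last is invertible because it is obtained from $\beta$ by taking right adjoints. Hence $f^*\Theta_f$ is invertible.

It follows that $\operatorname{Hom}(\Theta_{f,M},Z)$ is bijective whenever $Z$ is a retract of some $f_*M'$. The source and target of $\Theta_{f,M}$ are such retracts, so $\Theta_{f,M}$ is invertible by Yoneda. All faithful functors are thus ambidextrous, which also gives right base change. ∎

## 3. Lifting equivalences

Let $\mathcal P$ be a locally additive bicategory. A *coefficient system* $N$ assigns an abelian group $N(X,Y)$ to each pair of parallel 1-cells. We require the groups $\operatorname{Hom}(X,Y)\oplus N(X,Y)$ to be the 2-cells of a locally additive bicategory $\mathcal P\oplus N$, which contains $\mathcal P$ and has $N$ as a square-zero ideal.

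For a bounded complex $U$ of 1-cells, put $N^j(U)=\bigoplus_iN(U^i,U^{i+j})$. The graded commutator with the differential of $U$ makes this a complex.

**Lemma 3.1.** *If $U$ is an equivalence in $K^b\mathcal P$, then $H^j(N^\bullet(U))=0$ for $j\ne0$.*

*Proof.* The complex $U$ is still an equivalence in $K^b(\mathcal P\oplus N)$. In that bicategory, composition with $U$ gives
$$\operatorname{Hom}(U,U[j])\cong\operatorname{Hom}(\mathrm{Id},\mathrm{Id}[j])=0.$$
The group $H^j(N^\bullet(U))$ is a direct summand of the left side. ∎

The successive approximation in the next proof is modelled on Rickard's lifting from characteristic $p$ to characteristic zero [Ri, §5].

**Proposition 3.2.** *Let $\Psi:\mathcal A\to\mathcal P$ be a $k$-linear pseudofunctor that is the identity on objects. Assume that all Hom categories are additive and idempotent complete, with finitely generated modules of 2-cells. Assume that on each Hom category $\Psi$ is full and essentially surjective, and that some power of its kernel $I$ lies in $\mathfrak m\cdot\operatorname{Hom}$.*

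*Then $\Psi$ and $K^b\Psi$ induce bijections on isomorphism classes of equivalences $x\to y$.*

*Proof.* We may identify $\mathcal P$ with $\mathcal A/I$. The ideal $I$ lies in the radical. Since $\Psi$ is full, $\Psi X\cong\Psi Y$ implies $X\cong Y$ for 1-cells of $\mathcal A$.

The Hom categories are Krull–Schmidt. So every bounded complex is homotopy equivalent to a *minimal* one, with radical differentials, and this is unique up to isomorphism. A full functor preserves minimality. It follows that, for $Z$ in $K^b\mathcal A$,
$$\Psi Z\simeq\mathrm{Id}\quad\Longrightarrow\quad Z\simeq\mathrm{Id}.\tag{3.1}$$

Let $U$ be an equivalence in $K^b\mathcal P$. Lift its terms and its differential to $\mathcal A$. We get a map $d$ of degree one with $d^2\in I$.

Suppose that $d^2\in I^n$ for some $n\ge1$. The powers of $I$ are stable under whiskering, so $N=I^n/I^{n+1}$ is a coefficient system on $\mathcal P$. The class of $d^2$ in $N^2(U)$ is a cocycle, because $d^2$ commutes with $d$. By Lemma 3.1 there is $h\in I^n$ of degree one with
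$$d^2\equiv dh+hd\pmod{I^{n+1}}.$$
Since $h^2\in I^{n+1}$, we get $(d-h)^2\in I^{n+1}$.

These corrections converge $\mathfrak m$-adically. Their sum lies in $I$, because submodules of finitely generated $k$-modules are closed. The limit is a complex $X$ lifting $U$ term by term.

Lift an inverse of $U$ to $Y$ in the same way. By (3.1), $YX\simeq\mathrm{Id}$ and $XY\simeq\mathrm{Id}$. If $X'$ is another lift of $U$, then $YX'\simeq\mathrm{Id}$ by (3.1), so $X'\simeq X$. Restricting the argument to complexes in degree zero proves the statement for $\Psi$. ∎

## 4. From motives to bimodules

### 4.1 Burnside categories

For a finite group $\Gamma$, let $\mathcal B(\Gamma)$ be the idempotent completion of the $k$-linear span category of finite $\Gamma$-sets. For $S\le\Gamma$ there is a functor
$$\Phi^S:\mathcal B(\Gamma)\to k[N_\Gamma(S)/S]\text{-mod},\qquad X\mapsto kX^S.$$
It sends a span to the matrix that counts the $S$-fixed points in its fibres.

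The Burnside algebra acts on $\mathcal B(\Gamma)$. For each $p$-perfect $L\le\Gamma$, Dress's idempotent $\varepsilon_L$ has mark $1$ at $S$ if $O^p(S)$ is conjugate to $L$, and mark $0$ otherwise [Dr]. These idempotents split $\mathcal B(\Gamma)$ into factors $\mathcal B(\Gamma)_L$. The functor $\Phi^S$ vanishes on all factors except the one indexed by $O^p(S)$.

The next lemma is essentially the description of projective Mackey functors by Thévenaz and Webb [TW]. We prove it in the form we need.

**Lemma 4.1.** *Let $L$ be $p$-perfect and $W=N_\Gamma(L)/L$. On $\mathcal B(\Gamma)_L$, the functor $\Phi^L$ is full, and its kernel $I$ satisfies $I^{|\Gamma|}\subseteq\mathfrak m\cdot\operatorname{Hom}$. Each indecomposable $p$-permutation $kW$-module with vertex $S/L$ is the image of a summand of $\Gamma/S$.*

*Proof.* If $S/L$ is a $p$-subgroup of $W$, then $L$ is the only conjugate of $L$ in $S$. Hence $(\Gamma/S)^L=N_\Gamma(L)/S$.

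The module $\operatorname{Hom}_{kW}(kX^L,kY^L)$ is spanned by the orbit sums of points $z\in(X\times Y)^L$. Choose a Sylow $p$-subgroup $S/L$ of the stabilizer $W_z$. The span $\Gamma/S\to X\times Y$ through $z$ maps to $[W_z:S/L]$ times the orbit sum. This index is a unit in $k$, so $\Phi^L$ is full.

For the kernel, work modulo $\mathfrak m$ and let $f\in I$. If $O^p(S)$ is not conjugate to $L$, then $\Phi^Sf=0$. If $O^p(S)=L$, then $|Z^S|\equiv|Z^L|\pmod p$ for every finite $S$-set $Z$. So $\Phi^Sf$ is a submatrix of $\Phi^Lf=0$. Thus $\Phi^Sf=0$ for all $S$.

Let $F_n$ be spanned by the spans with apex $\Gamma/S$, where $|S|\le n$. Consider such a span $g$ from $X$ to $Y$, with $S\mapsto(x,y)$. Its composite with $Y\leftarrow V\to Z$ has apex $\Gamma\times_SV_y$. The orbits with stabilizers of order $|S|$ correspond to the points of $V_y^S$. So, modulo $F_{|S|-1}$, the composite $fg$ depends only on $\Phi^Sf$. Hence $IF_n\subseteq F_{n-1}$. Since $F_{|\Gamma|}$ is everything and $F_0=0$, the claim follows.

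Finally, the module in the last assertion is a summand of $k[N_\Gamma(L)/S]=\Phi^L(\varepsilon_L\cdot\Gamma/S)$. The corresponding idempotent lifts, since $k$ is complete. ∎

### 4.2 The biset model

By [BD, Appendix B], a span $G\leftarrow P\to H$ with faithful right leg is the same as a finite $(H,G)$-biset that is free on the right. Iso-comma composition becomes $Y\times_HX$; see also [BD2]. Thus $\mathsf{Mot}_k(G,H)$ is the full subcategory of $\mathcal B(H\times G)$ on the summands of right-free bisets.

Let $e_J\in B^c_k(G)$ be the image of $\varepsilon_J$. A motive $(G,e)$ has *type $J$* if $e=e\,e_{J_1}$ for some subgroup $J_1\cong J$.

**Lemma 4.2.** *Let $X:(G,e_J)\to(H,e_{J'})$ be a 1-cell with $\varepsilon_LX\ne0$. Then $L\to H$ is injective with image conjugate to $J'$, and the image of $L\to G$ is conjugate to $J$.*

*Proof.* The Burnside algebras of $G$ and $H$ act on $X$ by inflation to $H\times G$. Compare marks, using that $O^p$ commutes with surjections. The inflation of $\varepsilon_J$ is the sum of those $\varepsilon_L$ for which the image of $L$ in $G$ is conjugate to $J$. The same holds for $H$.

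If $L$ meets $1\times G$ nontrivially, then $\Phi^L$ vanishes on right-free bisets. In that case $\varepsilon_LX=0$ by Lemma 4.1. ∎

A nonzero 1-cell from type $J$ to type $J'$ therefore gives a surjection $J'\to J$. In particular, **derived equivalent nonzero motives of types $J$ and $J'$ have $J\cong J'$.**

### 4.3 The fixed-point pseudofunctor

Fix a $p$-perfect group $J$. For a right-free $(H,G)$-biset $X$ and injective homomorphisms $\alpha:J\to G$ and $\beta:J\to H$, put
$$X^{\beta,\alpha}=\{x:\beta(j)x=x\alpha(j)\text{ for all }j\in J\},\qquad \Psi X=\bigoplus_{\beta,\alpha}kX^{\beta,\alpha}.$$
Spans act by counting fixed points. The construction categorifies the ghost map of Boltje and Danz [BoD]; compare also the mark transformation of [BM]. For $J=1$ it is the linearization of [BD2].

For the identity biset, $\Psi G$ is the algebra of the groupoid of injections $J\to G$ and conjugations. In general $\Psi X$ is a $(\Psi H,\Psi G)$-bimodule. The group $\operatorname{Aut}(J)$ acts compatibly on all of these by precomposition.

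We claim that $\Psi$ is a pseudofunctor to $\operatorname{Aut}(J)$-algebras and equivariant bimodules. Suppose that $[y,x]\in(Y\times_HX)^{\gamma,\alpha}$. As $Y$ is right-free, there is a unique homomorphism $\beta:J\to H$ with
$$\gamma(j)y=y\beta(j),\qquad \beta(j)x=x\alpha(j).$$
As $X$ is right-free, $\beta$ is injective. So the preimage of $(Y\times_HX)^{\gamma,\alpha}$ under the principal $H$-bundle $Y\times X\to Y\times_HX$ is $\coprod_\beta Y^{\gamma,\beta}\times X^{\beta,\alpha}$. Consequently $y\otimes x\mapsto[y,x]$ is an isomorphism
$$\Psi Y\otimes_{\Psi H}\Psi X\cong\Psi(Y\times_HX).$$
It is associative, unital, equivariant and natural for maps of bisets. Maps of principal bundles give cartesian squares, so it is also natural for transposed maps, and hence for spans. This proves the claim.

We extend $\Psi$ to summands, and to motives by $\Psi(G,e)=\Psi(e)\,\Psi G$.

An equivariant $(\Psi H,\Psi G)$-bimodule is a family $M(\beta,\alpha)$ with a compatible action of $H\times G\times\operatorname{Aut}(J)$. The orbits of pairs $(\beta,\alpha)$ correspond to the conjugacy classes of subgroups
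$$L=\{(\beta(j),\alpha(j)):j\in J\}\le H\times G.\tag{4.1}$$
The stabilizer of $(\beta,\alpha)$ is isomorphic to $N_{H\times G}(L)$. So an equivariant bimodule amounts to one $kN_{H\times G}(L)$-module for each such class. The $L$-component of $\Psi X$ is $\Phi^LX$.

Call an equivariant bimodule *admissible* if it is projective on the right and each $L$-component is a $p$-permutation module for $N_{H\times G}(L)/L$. Let $\mathcal A$ be the full sub-bicategory of motives of type $J$. Let $\mathcal P(x,y)$ be the category of admissible $(\Psi y,\Psi x)$-bimodules.

**Proposition 4.3.** *The categories $\mathcal P(x,y)$ form a bicategory, and $\Psi:\mathcal A\to\mathcal P$ satisfies the hypotheses of Proposition 3.2. If $X$ is a 1-cell of $\mathcal A$ and $\Psi X$ is also projective on the left, then $X$ is a summand of a biset that is free on both sides.*

*Proof.* By Lemma 4.2, $\mathcal A(x,y)$ lies in the sum of the factors $\mathcal B(H\times G)_L$ with $L$ of the form (4.1). Fullness and the bound on the kernel follow from Lemma 4.1. Each $\Psi X$ is admissible, because $C_G(\alpha J)$ acts freely on $X^{\beta,\alpha}$.

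Conversely, consider an indecomposable summand of the $L$-component of an admissible bimodule, with vertex $S/L$. Its restriction to $S/L$ has a trivial summand. It is projective over
$$1\times C_G(\alpha J)=N_{H\times G}(L)\cap(1\times G),$$
and this group meets $L$ trivially. Therefore $S\cap(1\times G)=1$, so $(H\times G)/S$ is right-free. Lemma 4.1 provides a preimage, which we cut down by the idempotents of $x$ and $y$.

Thus $\mathcal P(x,y)$ is the essential image of $\Psi$. In particular, admissible bimodules are closed under composition.

If the bimodule is also projective on the left, then $S\cap(H\times1)=1$ as well. The last assertion follows, because preimages are unique up to isomorphism. ∎

## 5. The classification

### Proof of Theorem B

**Step 1: idempotents.** Let $J\le G$ be $p$-perfect, with inclusion $\iota$. The idempotent $\Psi(e_J)$ selects the injections whose image is conjugate to $J$. The group $G\times\operatorname{Aut}(J)$ permutes these transitively, with stabilizer $N_G(J)$. So the invariant centre of $\Psi(G,e_J)$ is $Z(kC_G(J))^{N_G(J)}$.

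By Proposition 4.3, the map
$$e_JB^c_k(G)\to Z(kC_G(J))^{N_G(J)}$$
is surjective, with kernel in the radical. Both sides are commutative finite $k$-algebras, so their idempotents correspond bijectively. The primitive idempotents on the right are the orbit sums of blocks. This proves (1).

(The list in [OTY, §3] uses blocks of $N_G(J)/J$ instead. For $G=C_3$, $p=2$ and $k$ large enough, $B^c_k(G)\cong kG\times kG$ has six primitive idempotents, in agreement with (1).)

**Step 2: reduction to bimodules.** Let $x=[G,J,b]$ and $y=[G',J',b']$. By Lemma 4.2 we may assume $J\cong J'$. By Propositions 3.2 and 4.3, equivalences and derived equivalences $x\to y$ correspond bijectively, up to isomorphism, to equivalences in $\mathcal P$ and in $K^b\mathcal P$. It remains to identify the latter with splendid equivalences.

Let $U:x\to y$ be an equivalence in $K^b\mathcal P$ with inverse $V$, both minimal. Groupoid algebras are symmetric, here with an $\operatorname{Aut}(J)$-invariant form. Since $U$ is projective on the right, $U^*$ is an adjoint of $U$ in the homotopy bicategory of all equivariant bimodules. Hence $U^*\simeq V$.

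Both complexes are minimal, so they are isomorphic. Therefore $U$ is also projective on the left, and its inverse is $U^*$.

**Step 3: orbits.** Consider pairs $(\alpha,c)$, where $\alpha:J\to G$ is injective and $c$ is a block of $kC_G(\alpha J)$. They give orthogonal idempotents of $\Psi G$. Let $\Omega$ be the $G\times\operatorname{Aut}(J)$-orbit of $(\iota,b)$. The sum over $\Omega$ is the unit of $\Psi x$. The blocks of $\Psi x$ form the transitive $\operatorname{Aut}(J)$-set $G\backslash\Omega$, with stabilizer $A$. Define $\Omega'$ in the same way for $y$.

Equivariant $(\Psi y,\Psi x)$-bimodules split according to the $G'\times G\times\operatorname{Aut}(J)$-orbits on $\Omega'\times\Omega$. Each orbit $O$ contains a point $((\phi,b'),(\iota,b))$, where $\phi:J\to J'$ is an isomorphism. Its stabilizer is
$$\Pi=\{(t',t)\in T'\times T:\ c_{t'}\phi=\phi c_t\},$$
with $c_t$ denoting conjugation.

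Bimodules supported on $O$ correspond to $k\Pi$-modules $M$ with $b'Mb=M$. Put $L=\{(\phi(j),j)\}$. The $L$-component of such a bimodule is induced from $M$, and contains $M$ as a $k\Pi$-summand. So the bimodule is admissible exactly when $M$ is a $p$-permutation $k[\Pi/L]$-module that is projective over $kC$. It is projective on the left exactly when $M$ is projective over $kC'$.

**Step 4: matching the definitions.** The ring $\operatorname{End}_{K^b}(U)\cong\operatorname{End}_{\mathcal P}(\mathrm{Id}_x)$ is local. So the minimal complex $U$ is supported on a single orbit $O$.

After forgetting $\operatorname{Aut}(J)$, the equivalence $U$ matches the blocks of the two algebras bijectively. The graph of this bijection is a nonempty $\operatorname{Aut}(J)$-stable subset of the image of $O$ in $G'\backslash\Omega'\times G\backslash\Omega$. It therefore equals that image. Comparing stabilizers gives $\phi A\phi^{-1}=A'$, so $\Pi=T'\times_AT$.

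Now let $O$ be any orbit with $\phi A\phi^{-1}=A'$, so that its image is the graph of a bijection. Let $U$ be an admissible complex supported on $O$, corresponding to $M$. For $\omega_1',\omega_2'\in\Omega'$,
$$(U\otimes_{\Psi x}U^*)(\omega_1',\omega_2')=\bigoplus_{\omega\in G\backslash\Omega}U(\omega_1',\omega)\otimes_{kG_\omega}U(\omega_2',\omega)^*.$$
This vanishes unless $\omega_1'$ and $\omega_2'$ are $G'$-conjugate. Such pairs form a single orbit. At its base point $((\phi,b'),(\phi,b'))$, the stabilizer is $T'\times_AT'$ and the value is $M\otimes_{kC}M^*$.

The identity bimodule $\Psi y$ is supported on the same orbit, with value $kC'b'$. Hence $U\otimes U^*\simeq\Psi y$ if and only if $M\otimes_{kC}M^*\simeq kC'b'$ over $T'\times_AT'$. The other composite is symmetric.

The equivalences in $K^b\mathcal P$ are therefore exactly those given by splendid Rickard equivalences $(\phi,M)$. The equivalences in $\mathcal P$ are those with $M$ in degree zero. By Step 2, each has a unique lift along $\Psi$. ∎

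### Proof of Corollary C

Here $b$ corresponds to an irreducible representation $\rho:C\to GL(V)$. Put
$$\tilde A=\{(t,r)\in T\times GL(V):\ r\rho(c)r^{-1}=\rho(tct^{-1})\ \text{for all }c\in C\}\big/\{(c,\rho(c))\}.$$
By Schur's lemma this is a central extension of $A$ by $k^\times$. It acts on $J$ through $A$, and $\partial(j)=[j,1]$ defines a crossed module.

The only Morita bimodule between $kC'b'$ and $kCb$ is $\operatorname{Hom}(V,V')$. Given $\phi$ carrying $A$ onto $A'$, a splendid Morita equivalence is thus an extension of this module to $T'\times_AT$ on which all $(\phi(j),j)$ act trivially. The canonical Morita isomorphisms are then automatically equivariant.

By Schur's lemma, $(t',t)$ acts in any extension by $f\mapsto r'fr^{-1}$, with $(r',r)$ determined up to a common scalar. So extensions correspond to isomorphisms of central extensions $\psi:\tilde A\to\tilde A'$, given by $[t,r]\mapsto[t',r']$. The elements $(\phi(j),j)$ act trivially exactly when $\psi\partial=\partial'\phi$. By Theorem B, the crossed module is a complete invariant.

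It remains to realize a given crossed module. Let $A$ be the image of $\tilde A$ in $\operatorname{Aut}(J)$. Since $k^\times$ is divisible, the extension class in $H^2(A,k^\times)$ comes from a finite group of roots of unity. So some finite subgroup $A_0\le\tilde A$ surjects onto $A$.

Put $G=J\rtimes A_0$, and define a homomorphism $\pi:G\to\tilde A$ by $\pi(j,a)=\partial(j)a$. Then $C_G(J)=\pi^{-1}(k^\times)$. Take the $G$-invariant linear character $\rho(c)=\pi(c)^{-1}$. The map $[t,r]\mapsto\pi(t)r$ identifies the resulting crossed module with the given one. ∎

### Integral coefficients

The equivalence problem over $\mathbb Z$ reduces to the cases treated above.

**Proposition 5.1.** *Two motives $x,y$ over $\mathbb Z$ are equivalent if and only if there are equivalences $X_0$ over $\mathbb Q$ and $X_p$ over each $\mathbb Z_p$ such that $X_0$ and $X_p$ become isomorphic over $\mathbb Q_p$.*

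*Proof.* Only sufficiency needs proof. The category $\mathsf{Mot}_{\mathbb Z}(x,y)$ consists of the finitely generated projective modules over an order in a semisimple $\mathbb Q$-algebra [TW]. At almost all primes this order is maximal, and lattices there are determined by their rationalizations. Adjusting a lattice in $X_0$ at the remaining primes gives a lattice $X$ with completions $X_p$. It is projective, since its completions are. Construct $Y$ from the inverses in the same way.

Then $YX$ is isomorphic to $\mathrm{Id}_x$ at every prime. Hence $\mathcal L=\operatorname{Hom}(\mathrm{Id}_x,YX)$ is an invertible module over $Z=\operatorname{End}(\mathrm{Id}_x)$, and $YX\cong\mathrm{Id}_x\otimes_Z\mathcal L$ is an equivalence. The same holds for $XY$, so $X$ is an equivalence. ∎

## 6. Proof of Theorem D

By Theorem B there are mutually inverse complexes $U,V$ in $K^b\mathsf{Mot}_k$ between $(G,e)$ and $(G',e')$. They were constructed by lifting term by term. So, by Proposition 4.3, their terms are summands of bisets that are free on both sides.

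**Proof of (1).** By [BD, §7.1], $\mathcal M$ extends to a $k$-linear pseudofunctor on $\mathsf{Mot}_k$. It sends $U$ and $V$ to bounded complexes of functors that are inverse up to homotopy. Totalization gives the equivalence of homotopy categories. In the Morita case both complexes lie in degree zero.

The terms of these complexes are summands of sums of functors $\operatorname{Ind}\circ\operatorname{Res}$ along injective homomorphisms. Such functors have adjoints on both sides, so they are exact when the values are abelian. The equivalences then preserve acyclic complexes and descend to derived categories. ∎

For Bouc's question, take $\mathcal M(G)=\mathsf{Mot}_k(1,G)=\mathcal B(G)$, the category of finitely generated projective Mackey functors. The factor cut out by $e_{1,b}$ consists of the $X\in\mathcal B(G)_1$ with $b\Phi^1X=\Phi^1X$. These are the projectives in the block of the $p$-local Mackey algebra attached to $b$ [Ro1, §3]. By Rickard's Morita theorem, an equivalence between their bounded homotopy categories gives a derived equivalence of the blocks.

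For (2) we use three standard facts about connective $E_1$-rings $\Lambda$.

- **Nakayama's lemma.** Base change to $\pi_0\Lambda$ detects equivalences and connectivity of bounded-below modules.
- **Postnikov squares** [HA, 7.4.1.28]. For $n\ge1$, the truncation $\Lambda_n=\tau_{\le n}\Lambda$ is the pullback of two sections $\sigma_0,\sigma_1$ of the projection $\Lambda_{n-1}\oplus\Sigma^{n+1}\pi_n\Lambda\to\Lambda_{n-1}$.
- **Milnor patching** [SAG, §16.2]. Given a pullback square of connective $E_1$-rings whose maps are surjective on $\pi_0$, the categories of connective modules form a pullback square.

**Proof of (2).** *Step 1: spectral kernels.* By [CLL], $\mathcal M$ extends to $\mathrm{Span}_2$ for finite groupoids and faithful functors. The Hom category from $G$ to $H$ is the $(2,1)$-category of spans of right-free $(H,G)$-bisets.

Let $\mathcal S(G,H)$ be the category of additive presheaves of $R$-modules on this semiadditive category. It is the free object of $\mathrm{Pr}^L_R$ on it. By this universal property, composition of bisets extends to an associative operation $\circ$ that preserves colimits in each variable. Likewise $\mathcal M$ gives functors
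$$\rho:\mathcal S(G,H)\to\operatorname{Fun}^L_R(\mathcal M(G),\mathcal M(H))$$
that preserve identities and composition.

The sum of the transitive right-free bisets is a compact generator of $\mathcal S(G,H)$. So $\mathcal S(G,H)$ is the category of right modules over its endomorphism ring $\Lambda$.

The mapping spectrum between two bisets is $R$ tensored with the group completion of the groupoid of spans between them. Hence $\Lambda$ is connective. The homotopy category of finitely generated projective $\Lambda$-modules is
$$\operatorname{proj}(\pi_0\Lambda)=\mathsf{Mot}_k(G,H).$$
In particular, $e$ splits off a summand $\mathrm{Id}_e$ of the identity. The functor $\rho(\mathrm{Id}_e)$ is the projection onto the factor $e\mathcal M(G)$.

The functors $h=-\otimes_\Lambda\pi_0\Lambda$ commute with $\circ$. Indeed, both composites preserve colimits in each variable and agree on finitely generated projectives.

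*Step 2: lifting $U$.* Let $\Lambda$ be the ring for $(G,G')$. For $n\ge1$, the groups $\pi_n\operatorname{map}(X,Y)$ form a coefficient system on $\mathsf{Mot}_k$. Lemma 3.1 gives
$$\operatorname{Ext}^{n+2}_{\pi_0\Lambda}(U,\ U\otimes_{\pi_0\Lambda}\pi_n\Lambda)=0.\tag{6.1}$$

Start with $X_0=U$. Suppose that $X_{n-1}$ is a bounded-below $\Lambda_{n-1}$-module lifting $U$, and let $X^{(i)}$ be its base change along $\sigma_i$. The projection $X^{(0)}\to X_{n-1}$ has fibre $\Sigma^{n+1}U\otimes_{\pi_0\Lambda}\pi_n\Lambda$.

Regard this projection as a $\Lambda_{n-1}$-linear map through $\sigma_1$. The obstruction to a section lies in the group (6.1), so a section exists. It extends to a map $X^{(1)}\to X^{(0)}$ that becomes the identity over $\Lambda_{n-1}$. This map is an equivalence by Nakayama's lemma. Patching gives a bounded-below $\Lambda_n$-module $X_n$ lifting $X_{n-1}$.

Put $X=\lim X_n$. The fibre of $X_n\to X_{n-1}$ is $\Sigma^nU\otimes_{\pi_0\Lambda}\pi_n\Lambda$. So $X$ is bounded below, and the connectivities of $X\to X_n$ and $\Lambda\to\Lambda_n$ tend to infinity. It follows that $hX\simeq U$. Lift $V$ to $Y$ in the same way.

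*Step 3: invertibility.* The module $Y\circ X$ is bounded below, and $h(Y\circ X)\simeq V\circ U\simeq h(\mathrm{Id}_e)$. By Nakayama's lemma it is connective, with the same $\pi_0$ as $\mathrm{Id}_e$.

Since $\mathrm{Id}_e$ is projective, this identification lifts to a map $\mathrm{Id}_e\to Y\circ X$. It becomes an equivalence after applying $h$, so it is an equivalence. Similarly $X\circ Y\simeq\mathrm{Id}_{e'}$.

Therefore $\rho X$ and $\rho Y$ restrict to inverse equivalences between $e\mathcal M(G)$ and $e'\mathcal M(G')$. ∎
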